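\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A note on complete torsion-free hypersymplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Fine and Yao that completeness forces a torsion-free hypersymplectic 4-manifold to be hyperk\"ahler. We read off the curvature from one linear identity for the Levi-Civita connection on self-dual 2-forms, and finish with one integration by parts. The proof needs no $G_2$ holonomy, no theory of harmonic maps or symmetric spaces, and no maximum principle. Beyond basic Riemannian geometry, the only result quoted is Bishop's volume inequality.
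\end{abstract}

\section{Summary of contents}

The purpose of this note is to give a simpler proof of the rigidity theorem of Fine and Yao \cite[Theorem~4.3]{report}, restated below as Theorem~\ref{main}. As in their paper, nothing is assumed about curvature, topology or behaviour at infinity, other than completeness. In \S\ref{motivation} we recall the definitions and describe the existing proof. The new proof occupies \S\ref{new-proof}. It is phrased in terms of the 1-form $\theta$ defined by $\nabla\omega_i=\theta\omega_i$, and has the following steps:
\begin{itemize}
\item
Lemmas~\ref{symmetric} and~\ref{closed}: $\theta$ is symmetric, covariantly closed and coclosed.
\item
Lemmas~\ref{ricci} and~\ref{laplacian}: the Ricci curvature is non-negative, and the scalar curvature satisfies $R=|\theta|^2$ and $\Delta R\geqslant\frac12R^2$.
\item
\S\ref{integration}: the integral of $R^3$ over a ball of radius $\rho$ is $O(\rho^{-2})$, so $\theta$ vanishes.
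\end{itemize}

\section{Motivation}\label{motivation}

\subsection{Torsion-free hypersymplectic structures}

Throughout, $M$ is a connected 4-manifold.

\begin{definition}
A \emph{hypersymplectic structure} on $M$ is a triple $\underline\omega=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms, all of whose non-trivial linear combinations are non-degenerate.
\end{definition}

Orient $M$ by $\omega_1^2$. The associated metric $g=g_{\underline\omega}$ is the unique one for which the $\omega_i$ frame the bundle $\Lambda^+$ of self-dual 2-forms and the matrix $Q_{ij}=\frac12\langle\omega_i,\omega_j\rangle$ has determinant~1. Write $Q^{ij}$ for the inverse matrix. The \emph{dual triple} $\omega^i=\sum_jQ^{ij}\omega_j$ is a second frame of $\Lambda^+$, with $\langle\omega^i,\omega_j\rangle=2\delta^i_j$.

\begin{definition}\label{torsion-free}
The structure $\underline\omega$ is \emph{torsion free} if $\dd\omega^i=0$ for $i=1,2,3$.
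\end{definition}

This is Donaldson's form \cite[\S2]{Donaldson} of the condition $\TT=0$ of \cite{report}. Indeed, there $\TT=-\frac12\dd^*\phi$, where $\phi=\dd t^{123}-\sum\dd t^i\wedge\omega_i$ is a 3-form on $M\times\mathbb T^3$ and the metric is $g+\sum Q_{ij}\,\dd t^i\dd t^j$. Since
\[
*\phi=\mathrm{dvol}_g-\dd t^{23}\wedge\omega^1-\dd t^{31}\wedge\omega^2-\dd t^{12}\wedge\omega^3,
\]
the two conditions agree.

\begin{theorem}[Fine--Yao \cite{report}]\label{main}
If $\underline\omega$ is torsion free and $g_{\underline\omega}$ is complete, then each $\omega_i$ is parallel. Hence $Q$ is constant and $\underline\omega$ is hyperk\"ahler.
\end{theorem}

Donaldson's local examples \cite[\S3]{Donaldson} show that completeness cannot be dropped. The theorem is recalled in Liu's work on 4-manifolds with boundary \cite{Liu}, and Yao--Zhou apply it to $G_2$-manifolds with $\mathbb T^3$-symmetry \cite{YZ}.

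\subsection{Earlier work}

The proof in \cite{report} has three stages.
\begin{enumerate}
\item
By theorems of Fern\'andez--Gray \cite{FG} and Bonan \cite{Bonan}, $M\times\mathbb T^3$ is Ricci flat. The computation of the 7-dimensional curvature tensor in \cite{FY} then shows that $Q$ is a harmonic map to the symmetric space of positive definite matrices, and expresses $\Ric(g)$ in terms of $\dd Q$.
\item
The Eells--Sampson formula \cite{ES}, the non-positive curvature of that space and Kato's inequality give $R\Delta R\geqslant\frac12|\nabla R|^2+\frac12R^3$.
\item
The function $\sqrt{R+\epsilon}$ is compared with a radial barrier that blows up on the boundary of a ball, using Laplacian comparison and the maximum principle, in the manner of Calabi \cite{Calabi}. One could instead quote the Liouville theorem of Cheng--Yau \cite{CY}, which rests on the maximum principle at infinity. Either way, the distance function is differentiated twice, and the cut locus has to be dealt with.
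\end{enumerate}

The strategy of proving a differential inequality for $R$ is Fine and Yao's, and we keep it. We replace the first two stages by a direct calculation with 3-by-3 matrices on $M$, and the third by an integration by parts against a Lipschitz function.

The techniques involved have well-known sources. That the curvature of $\Lambda^+$ determines the Ricci tensor is classical \cite{AHS}; see \cite{BK,FSE} for treatments in terms of triples of 2-forms. The connection matrix of $\Lambda^+$ in the frame $\omega_i$ is studied in \cite[\S3.3]{FY}, where it serves to estimate derivatives of $\underline\omega$. Splitting a flat connection into a metric connection and a symmetric 1-form comes from the theory of harmonic metrics \cite{Corlette}, and Lemma~\ref{laplacian} is Bochner's calculation in that language. The cut-off argument is of a standard kind, used for example by Schoen--Simon--Yau \cite{SSY} and Brezis \cite{Brezis}.

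\section{A direct proof}\label{new-proof}

\subsection{The connection on $\Lambda^+$}

Let $\underline\omega$ be torsion free. Completeness is not needed until \S\ref{integration}. Indices $a,b,c$ run over $0,1,2,3$ and indices $i,j,k,l,m$ over $1,2,3$. Whenever $i,j,k$ occur together they are a cyclic permutation of $1,2,3$, and $\sum_{\rm cyc}$ is the sum over the three such permutations.

A local oriented orthonormal frame $e_0,\dots,e_3$ of $TM$ gives a frame $\sigma_i=e^0\wedge e^i+e^j\wedge e^k$ of $\Lambda^+$, and skew endomorphisms $I_i$ with $\sigma_i=g(I_i\,\cdot,\cdot)$. They satisfy
\begin{equation}\label{quaternions}
I_ie_0=e_i,\qquad I_i^2=-1,\qquad I_iI_j=-I_jI_i=I_k,\qquad
\alpha\wedge\sigma_i=*(\alpha\circ I_i)
\end{equation}
for every 1-form $\alpha$.

Since the $\omega_i$ frame $\Lambda^+$, there is a unique $\theta\in\Omega^1(M,\End\Lambda^+)$ with
\[
\nabla_v\,\omega_i=\theta(v)\,\omega_i\qquad(i=1,2,3),
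\]
where $\nabla$ is the Levi-Civita connection. Our goal is to show that $\theta=0$. On $\End\Lambda^+$-valued forms, upper indices denote matrix entries in the frame $\sigma_i$ and lower indices denote evaluation on the $e_a$. Thus $\theta\sigma_l=\sum_m\theta^{ml}\otimes\sigma_m$, $\theta_a=\theta(e_a)$ and $\nabla_a\theta_b=(\nabla_{e_a}\theta)(e_b)$.

\begin{lemma}\label{symmetric}
The matrix of 1-forms $(\theta^{ml})$ is symmetric, and
\begin{equation}\label{key}
\theta^{il}=\theta^{kl}\circ I_j-\theta^{jl}\circ I_k .
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega_i=\sum_lA_{il}\sigma_l$. Skew-symmetrising $\nabla\omega_i=\theta\omega_i$ gives $0=\dd\omega_i=\sum_{l,m}A_{il}\,\theta^{ml}\wedge\sigma_m$. As $A$ is invertible, $\sum_m\theta^{ml}\wedge\sigma_m=0$ for each $l$. By \eqref{quaternions} this says that $\sum_m\theta^{ml}\circ I_m=0$, and composing with $I_i$ gives \eqref{key}.

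Differentiating $\langle\omega^i,\omega_j\rangle=2\delta^i_j$ shows that $\nabla\omega^i=-\theta^T\omega^i$. The $\omega^i$ are closed too, so the same argument proves \eqref{key} for $\theta^T$, and hence for the skew matrix $\alpha=\theta-\theta^T$. Put $\beta_i=\alpha^{jk}\circ I_i$. For $l=i$, equation \eqref{key} for $\alpha$ reads $0=\beta_j+\beta_k$. These three equations force $\beta_1=\beta_2=\beta_3=0$, so $\alpha=0$.
\end{proof}

Write $\Rm$ for the curvature of $TM$ and $F$ for that of $\Lambda^+$, both with the sign convention $[\nabla_u,\nabla_v]-\nabla_{[u,v]}$.

\begin{lemma}\label{closed}
We have
\[
F_{ab}=-[\theta_a,\theta_b],\qquad \nabla_a\theta_b=\nabla_b\theta_a,\qquad \sum_a\nabla_a\theta_a=0 .
\]
\end{lemma}

\begin{proof}
The second covariant derivative of $\omega_i$ is $\nabla_a\nabla_b\,\omega_i=(\nabla_a\theta_b+\theta_b\theta_a)\,\omega_i$, and so
\[
F_{ab}+[\theta_a,\theta_b]=\nabla_a\theta_b-\nabla_b\theta_a .
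\]
By Lemma~\ref{symmetric}, the left side is a skew endomorphism of $\Lambda^+$ and the right side is a symmetric one. Both therefore vanish.

For the last equation, apply $*$ to \eqref{key}:
\[
*\theta^{il}=\theta^{kl}\wedge\sigma_j-\theta^{jl}\wedge\sigma_k .
\]
Given $x\in M$, choose the frame so that $\nabla e_a=0$ at $x$. At this point $\nabla\sigma_m=0$, so the entries of $\nabla\theta$ are the covariant derivatives of the 1-forms $\theta^{ml}$. In particular, $\dd\sigma_m$ and $\dd\theta^{ml}$ vanish at $x$. Hence so does $\dd{*\theta^{il}}$, as required.
\end{proof}

\subsection{The Ricci and scalar curvatures}

\begin{lemma}\label{ricci}
$\Ric_{ab}=\tr(\theta_a\theta_b)$. In particular $\Ric\geqslant0$ and $R=|\theta|^2$.
\end{lemma}

\begin{proof}
Identifying $\sigma_m$ with $I_m$, we have $\sum_mF^{mj}_{i0}I_m=[\Rm(e_i,e_0),I_j]$. Apply both sides to $e_0$ and take the inner product with $e_k$. Since $I_j$ is skew and $I_je_k=e_i$, this gives
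\[
F^{kj}_{i0}=\langle\Rm(e_i,e_0)e_j,e_k\rangle+\langle\Rm(e_i,e_0)e_0,e_i\rangle .
\]
In the cyclic sum, the first terms on the right cancel by the first Bianchi identity, and the second terms add up to $\Ric_{00}$. Now $F_{i0}=[\theta_0,\theta_i]$ and $\theta$ is symmetric, so
\[
\Ric_{00}
=\sum_{\rm cyc}\sum_l\left(\theta_0^{kl}\theta_i^{jl}-\theta_0^{jl}\theta_i^{kl}\right)
=\sum_{\rm cyc}\sum_l\theta_0^{il}\left(\theta_j^{kl}-\theta_k^{jl}\right)
=\sum_{i,l}\left(\theta_0^{il}\right)^2 .
\]
The second equality relabels each term cyclically, and the third is \eqref{key} evaluated on $e_0$. Since $e_0$ can be any unit vector, the lemma follows by polarisation.
\end{proof}

\begin{lemma}\label{laplacian}
$\Delta R\geqslant\frac12R^2$, where $\Delta=\sum_a\nabla_a\nabla_a$.
\end{lemma}

\begin{proof}
We sum over repeated indices $a,b,c$. Using Lemma~\ref{closed} and commuting two derivatives,
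\[
\Delta\theta_b=\nabla_a\nabla_b\theta_a
=(\nabla_a\nabla_b-\nabla_b\nabla_a)\theta_a
=\Ric_{bc}\theta_c+[F_{ab},\theta_a].
\]
Multiply by $\theta_b$ and take the trace. The first term gives $|\Ric|^2$, by Lemma~\ref{ricci}. The second gives $\tr(F_{ab}[\theta_a,\theta_b])=-\tr(F_{ab}F_{ab})$, which is non-negative because $F_{ab}$ is skew. Therefore
\[
\tfrac12\Delta R=|\nabla\theta|^2+\tr(\theta_b\,\Delta\theta_b)\geqslant|\Ric|^2\geqslant\tfrac14R^2 .\qedhere
\]
\end{proof}

\subsection{Vanishing assuming completeness}\label{integration}

We use Bishop's inequality \cite[Chapter~11]{BC}: in a complete Riemannian 4-manifold with $\Ric\geqslant0$, every ball of radius $\rho$ has volume at most $\frac{\pi^2}{2}\rho^4$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $p\in M$. For $\rho>0$, let $\eta=\max\{1-d(p,\cdot)/\rho,\,0\}$. This function is Lipschitz, with $|\nabla\eta|\leqslant\rho^{-1}$ almost everywhere, and it has compact support because $g$ is complete. Put $u=\eta^2R\geqslant0$. Multiply the inequality of Lemma~\ref{laplacian} by $\eta^6R$ and integrate by parts:
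\[
\frac12\int u^3
\leqslant\int\eta^6R\,\Delta R
=\int\left(9\eta^4R^2|\nabla\eta|^2-|\nabla(\eta^3R)|^2\right)
\leqslant\frac{9}{\rho^2}\int u^2 .
\]
H\"older's inequality gives $\int u^2\leqslant\left(\int u^3\right)^{2/3}\left(\Vol B(p,\rho)\right)^{1/3}$. By Lemma~\ref{ricci}, Bishop's inequality applies, and so
\begin{equation}\label{integral-bound}
\int\eta^6R^3=\int u^3\leqslant\frac{18^3}{\rho^6}\Vol B(p,\rho)\leqslant\frac{18^3\pi^2}{2\rho^2}.
\end{equation}
As $\rho\to\infty$, $\eta$ increases to $1$ and the right-hand side tends to $0$. Thus $|\theta|^2=R$ vanishes identically, which says that the $\omega_i$ are parallel. It follows that $Q$ is constant. The triple $Q^{-1/2}\underline\omega$ is then a parallel frame of $\Lambda^+$ by orthogonal forms of length $\sqrt2$, that is, a hyperk\"ahler triple for $g$.
\end{proof}

\begin{remark}
To compare with \cite{report}, note that the symmetry of $\theta$ gives $\dd Q_{ij}=\langle\omega_i,\theta\omega_j\rangle$, so $\theta$ has matrix $\frac12Q^{-1}\dd Q$ in the frame $\omega_i$. Lemmas~\ref{closed} and~\ref{ricci} thus recover the harmonicity of $Q$ and the formula $\Ric=\frac14\tr(Q^{-1}\dd Q\otimes Q^{-1}\dd Q)$, which are obtained there from seven dimensions. The barrier method has a separate by-product, a pointwise interior bound for $R$ on incomplete manifolds \cite[Proposition~4.6]{report}. Theorem~\ref{main} does not require that bound, and we do not reprove it.
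\end{remark}

\end{document}
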